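\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of global bifurcation from the polygonal relative equilibrium of the $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring of $n$ equal masses rotating around a central mass is the origin of global branches of planar and spatial periodic solutions. Garc\'{\i}a-Azpeitia and Ize proved this with the orthogonal degree of a torus action. We prove it with the ordinary Leray--Schauder degree, applied to the reversible solutions of one equation for one curve. A parity argument takes care of resonant harmonics, and a single quartic polynomial gives the planar spectrum for every $n$ and every symmetry.
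\end{abstract}

\section{Introduction}

Place $n\geq2$ unit masses at the vertices of a regular polygon inscribed in the unit circle, and a mass $\mu$ at its center. Let the attraction at distance $r$ be proportional to $r^{-\alpha}$, with $\alpha\geq1$; Newton's law is $\alpha=2$. Put
\[
\zeta=\frac{2\pi}{n},\qquad s_k=\frac1{2^\alpha}\sum_{j=1}^{n-1}\frac{\sin^2(kj\zeta/2)}{\sin^{\alpha+1}(j\zeta/2)},\qquad \omega=\mu+s_1 .
\]
This configuration, Maxwell's ring, rotates rigidly with angular velocity $\sqrt\omega$. As in \cite{GI}, any $\mu>-s_1$ is allowed.

We look for motions of period $2\pi/\nu$ in the rotating frame. After scaling time, the positions $x_j=(u_j,z_j)\in\mathbb C\times\mathbb R$ are $2\pi$-periodic, and $j=0$ is the central body. Let $J(u,z)=(iu,0)$. For $k\in\{1,\dots,n\}$ we require
\begin{equation}\label{sym}
x_0(t)=e^{\zeta J}x_0(t+k\zeta),\qquad x_j(t)=e^{j\zeta J}x_n(t+jk\zeta)\quad(1\leq j\leq n).
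\end{equation}
A solution is in the \emph{planar class} if all $z_j$ vanish. It is in the \emph{spatial class} if $u_j(t+\pi)=u_j(t)$ and $z_j(t+\pi)=-z_j(t)$.

In the terminology of \cite{GI}, a continuum of solutions issuing from the ring is \emph{non-admissible} if its norm or its period is unbounded, or if it approaches a collision. We call it \emph{global} if it is non-admissible, or else returns to the ring at another frequency and the indices $\eta$ of the frequencies where it meets the ring add up to zero (Definition \ref{def}). The following is the main result of Garc\'{\i}a-Azpeitia and Ize \cite{GI}, in a slightly sharper form. The thresholds depend on $n$ and $k$; they are defined in Section 5 and are the same as in \cite{GI}.

\begin{theorem}\label{main}
The ring has the following branches with the symmetry \eqref{sym}. In \textup{(b)--(e)} we take $\alpha=2$.
\begin{enumerate}
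\item[(a)] Let $c_k=\mu+s_k$ for $k<n$, and $c_n=\mu+n$. If $c_k>0$, in particular if $\mu\geq0$, a non-admissible branch of the spatial class starts at $\nu=\sqrt{c_k}$.
\item[(b)] For $k=n$, a non-admissible planar branch starts at $\nu=\sqrt\omega$. There is also a non-admissible planar branch for $n=2$, $k=1$.
\item[(c)] For $2\leq k\leq n-2$ there are thresholds $-s_1<\mu_k\leq m_0\leq m_+$. If $\mu<\mu_k$, there is a non-admissible planar branch. If $\mu>m_+$, or if $k\leq n/2$ and $\mu_k<\mu<m_0$, global planar branches start at two different frequencies.
\item[(d)] For $n\geq3$ and $k\in\{1,n-1\}$ there is a threshold $m_+\geq0$. If $n\geq7$ and $\mu>m_+$, global planar branches start at two different frequencies. If $n\leq6$, there is a second threshold $\mu_k>0$: the same conclusion holds for $m_+<\mu<\mu_k$, and there is a non-admissible planar branch for $\mu>\mu_k$.
\item[(e)] Let $\mu\geq0$. Near their starting points, the non-constant solutions in \textup{(a)} have least period $2\pi$ and leave the plane, except possibly for $k=n$ and finitely many $\mu$. Those in \textup{(b)--(d)} have least period $2\pi$, except for finitely many $\mu$ in each compact set that avoids $\mu_k$, where this threshold is defined.
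\end{enumerate}
\end{theorem}

The proof in \cite{GI} combines the orthogonal degree of \cite{IV}, a global Lyapunov--Schmidt reduction, the decomposition of the Hessian found in \cite{GI11}, and a study of blocks of sizes up to four, with some signs checked numerically for $n\leq1071$. Three observations replace all this.

First, in positions relative to the central body, \eqref{sym} leaves one equation for one curve, and every planar Fourier mode gives the same $2\times2$ determinant. Second, on reversible curves both circle symmetries disappear and the ordinary degree applies. Using it for the periods $2\pi/m$, one after another, separates the harmonics. Third, the determinant is visibly positive at $\mu=s_k-s_1$, and this locates the thresholds without any discriminant. Two small improvements follow. The alternative that a branch ends at a different equilibrium disappears, and the spatial branches with $k<n$ have no exceptional masses.

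Several ingredients are known. The reduction to a delay equation, without a central mass, is in \cite{CGLM}. Reversing symmetries of the vertical families are used in \cite{CF} and \cite{CGHLM}, and local existence results are in \cite{MS} and \cite{CF}. Quartic characteristic equations for the ring go back to Maxwell; see \cite{Ro} and \cite{VK}. The degree argument is that of Rabinowitz \cite{Ra}. It is applied to reversible waves in a lattice in \cite{Ga}, where a resonance leaves only the branch of highest frequency. A related parity count in fixed-point spaces, for maximal orbit types, appears in \cite{Gh}.

The closest antecedent is Section 8.4 of \cite{GI}. It proposes reversibility for the planar blocks, but does not treat resonances, and concludes that the ordinary degree misses the spatial branches with $k\neq n/2,n$. The reason given is that the reversal exchanges the blocks $k$ and $n-k$. However, $z_j(t)\mapsto z_{n-j}(-t)$ fixes the wave $z_j=\cos(t+jk\zeta)$ for every $k$, so this obstruction is absent.

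Section 2 sets up the equation, Section 3 linearizes it, and Section 4 contains the degree argument. Parts (a)--(d) are proved in Section 5 and part (e) in Section 6.1. The inequalities for $s_k$ are in the Appendix. The paper \cite{GI} also states two abstract criteria in terms of Morse indices, one of them for equilibria with no symmetry. Theorem \ref{main} does not need them, and parity alone does not give them, so they receive an independent proof in Section 6.3. We do not discuss stability or charged particles.

\section{Setting the problem}

\subsection{Relative positions}

Fix $k$, and write
\[
G(x)=\frac{x}{|x|^{\alpha+1}},\qquad L=\nu\partial_t+\sqrt\omega J,\qquad Tx(t)=e^{\zeta J}x(t+k\zeta).
\]
For masses $m_i$, the equations of motion are $L^2x_j=-\sum_{i\neq j}m_iG(x_j-x_i)$. Under \eqref{sym} we have $x_j-x_0=T^jw$, where $w=x_n-x_0$. The equations reduce to
\begin{equation}\label{center}
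L^2x_0=\sum_{j=1}^nT^jG(w)
\end{equation}
and
\begin{equation}\label{eq}
f(w,\nu):=L^2w+\mu G(w)+\sum_{j=1}^{n-1}G(w-T^jw)+\sum_{j=1}^nT^jG(w)=0 .
\end{equation}
If we apply $\sum_jT^j$ to \eqref{eq}, the mutual forces cancel. Hence $x_0=-(\mu+n)^{-1}\sum_jT^jw$ solves \eqref{center}, and only \eqref{eq} remains. The value $\mu=-n$ is treated in Remark \ref{masses}.

\subsection{Symmetries}

Fix the planar or the spatial class. Let $X$ be the real Hilbert space of $2\pi$-periodic $H^1$ curves $w=(u,z)$ in that class which are \emph{reversible}:
\[
u(-t)=\bar u(t),\qquad z(-t)=z(t).
\]
The reversal $(u,z)(t)\mapsto(\bar u,z)(-t)$ commutes with $L^2$ and $G$, and conjugates $T$ to $T^{-1}$. Thus $f$ preserves reversibility, as well as the class. It also commutes with time translations, and it is odd in $w$.

Let $\mathcal O\subset X\times(0,\infty)$ be the open set where $w$ and $w-T^jw$, $0<j<n$, never vanish. On $\mathcal O$, equation \eqref{eq} is the fixed point problem for
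\[
K(w,\nu)=w+(1-\nu^2\partial_t^2)^{-1}f(w,\nu).
\]
The second derivatives cancel, so $K$ takes values in $H^2$. It is smooth, and it is compact on bounded sets which stay away from collisions and from $\nu=0$.

A constant in $X$ has the form $(u,0)$ with $u$ real, and there $f=\omega(G(u)-u)$. So the only constant solutions are $\pm e$, with $e=(1,0)$. They are the ring and its rotation by $\pi$.

\section{The linearization}

For $m\in\mathbb Z$, let $\delta_m=n$ if $n$ divides $m$, and $\delta_m=0$ otherwise. Set $\alpha_\pm=(\alpha\pm1)/2$ and
\begin{gather}
c_m=\mu+s_m+\delta_m,\qquad \Gamma_m=(\omega-s_m+\delta_{m+1})(\omega-s_m+\delta_{m-1}),\nonumber\\
D_m(\nu)=\big[(\nu+\sqrt\omega)^2+\alpha_-c_{m+1}\big]\big[(\nu-\sqrt\omega)^2+\alpha_-c_{m-1}\big]-\alpha_+^2\Gamma_m .\label{D}
\end{gather}
For $l\geq1$, the $l$-th Fourier mode of $X$ is of one of two kinds. In the spatial class with $l$ odd it is \emph{vertical}, spanned by $(0,\cos lt)$. Otherwise it is \emph{horizontal}, spanned over $\mathbb R$ by $(e^{\pm ilt},0)$.

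\begin{proposition}\label{lin}
The operator $-f'(\pm e,\nu)$ preserves each mode. It multiplies the constants by $(\alpha+1)\omega>0$. Its determinant on the $l$-th mode is
\[
P_l(\nu)=\begin{cases}D_{lk}(l\nu)&\text{if the mode is horizontal,}\\ l^2\nu^2-c_{lk}&\text{if the mode is vertical.}\end{cases}
\]
\end{proposition}

\begin{proof}
At a point $a\neq0$ of the plane, $G'(a)$ multiplies vertical vectors by $|a|^{-\alpha-1}$, and for $h\in\mathbb C$,
\[
-G'(a)h=|a|^{-\alpha-1}\big(\alpha_-h+\alpha_+(a/\bar a)\bar h\big).
\]
We need this at $a=1$ and at $a_j=1-e^{ij\zeta}$, where $a_j/\bar a_j=-e^{ij\zeta}$. Note that
\[
\sum_{j=1}^{n-1}|a_j|^{-\alpha-1}(1-e^{ijm\zeta})=s_m,\qquad\sum_{j=1}^ne^{ijm\zeta}=\delta_m .
\]
The vertical formula follows at once. Now let $h=e^{ilt}$ with $l\in\mathbb Z$, and $m=lk$, so that $Th=e^{i(1+m)\zeta}h$. The four terms of \eqref{eq} contribute to $-f'h$, in order,
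\begin{gather*}
(\sqrt\omega+l\nu)^2h,\qquad \mu(\alpha_-h+\alpha_+\bar h),\\
\alpha_-s_{m+1}h+\alpha_+(s_1-s_m)\bar h,\qquad \alpha_-\delta_{m+1}h+\alpha_+\delta_{m-1}\bar h .
\end{gather*}
Their sum is $[(\sqrt\omega+l\nu)^2+\alpha_-c_{m+1}]h+\alpha_+(\omega-s_m+\delta_{m-1})\bar h$. Take $l=0$ for the constants, and $\pm l$ for the two columns of the $l$-th block.
\end{proof}

\section{The bifurcation theorem}

Call $\nu>0$ \emph{singular} if some $P_l(\nu)$ vanishes. Since $P_l(\nu)>0$ when $l\nu$ is large, only finitely many singular values exceed any positive number.

\begin{definition}\label{def}
Let $S\subset\mathcal O$ consist of the non-constant solutions and the points $(\pm e,\nu)$ with $\nu$ singular. A \emph{branch} is a connected component of $S$. A \emph{crossing} is a value $\nu>0$ where $P_1$ changes sign. Its index is $\eta(\nu)=1$ if $P_1$ becomes positive there, and $\eta(\nu)=-1$ if $P_1$ becomes negative. At other frequencies $\eta=0$.
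\end{definition}

By the implicit function theorem $S$ is closed in $\mathcal O$, and hence it is locally compact.

A non-compact branch is non-admissible. To see this, suppose that $\|w\|$, $1/\nu$ and the inverse distances are bounded on it. Differentiating \eqref{eq} in $t$ gives $\|L^2\dot w\|_2\leq c\|\dot w\|_2$. Since $\dot w$ has mean zero, $\|L^2\dot w\|_2\geq(\nu-\sqrt\omega)^2\|\dot w\|_2$ for $\nu>\sqrt\omega$. So $\nu$ is bounded too, and the compactness of $K$ makes the branch compact.

The map $K$ preserves the subspace $X_m$ of $2\pi/m$-periodic curves. By Proposition \ref{lin}, for non-singular $\nu$ both $e$ and $-e$ have in $X_m$ the Leray--Schauder index
\begin{equation}\label{index}
i_m(\nu)=\prod_{l=m,2m,\dots}\operatorname{sgn}P_l(\nu).
\end{equation}
The next lemma is Rabinowitz's argument \cite{Ra}.

\begin{lemma}\label{rab}
If $C\subset S$ is compact and open in $S$, then for every $m\geq1$
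\[
\sum_{(a,\nu)\in C,\ a=\pm e}\big[i_m(\nu+0)-i_m(\nu-0)\big]=0 .
\]
\end{lemma}

\begin{proof}
Let $C_\nu=\{w\in X_m:(w,\nu)\in C\}$. For non-singular $\nu$, this is an isolated compact set of fixed points of $K(\cdot,\nu)$ in $X_m$. Let $d(\nu)$ be its degree, which is zero for small and for large $\nu$.

Given $\nu_0$, take a small neighborhood $W$ of $C_{\nu_0}$. For $\nu$ near $\nu_0$, the fixed points in $\overline W$ are those of $C_\nu$ together with the $r\in\{0,1,2\}$ constants of $C_{\nu_0}$, and none lies on $\partial W$. By homotopy invariance, $d(\nu)+r\,i_m(\nu)$ is the same for all non-singular $\nu$ near $\nu_0$. So the sum in the statement is minus the sum of all the jumps of $d$, which is zero.
\end{proof}

\begin{theorem}\label{parity}
Let $C$ be a compact branch, and let $\Lambda$ be the set of $\nu$ such that $C$ contains $(e,\nu)$ or $(-e,\nu)$. Then $\Lambda$ contains an even number of crossings.
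\end{theorem}

\begin{proof}
A compact component of a locally compact metric space has arbitrarily small compact open neighborhoods. Choose one, $C'\subset S$, which contains no constant solutions besides those of $C$. Apply Lemma \ref{rab} to the union of $C'$ and its image under $w\mapsto-w$, whose constant solutions are $\{\pm e\}\times\Lambda$. After dividing by two,
\[
\sum_{\nu\in\Lambda}\big[i_m(\nu+0)-i_m(\nu-0)\big]=0 .
\]
The non-zero terms are $\pm2$, so $i_m$ changes sign at an even number of points of $\Lambda$.

Let $N_l$ be the number of points of $\Lambda$ where $P_l$ changes sign. By \eqref{index}, $N_m+N_{2m}+N_{3m}+\cdots$ is even for every $m$. Since $N_l=0$ for large $l$, descending induction shows that every $N_m$ is even. In particular $N_1$ is even.
\end{proof}

Thus every crossing, resonant or not, starts a branch which is non-admissible or reaches another crossing.

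\begin{corollary}\label{cor}
\textup{(i)} If $P_1(\nu)<0$ for small $\nu>0$, some crossing starts a non-admissible branch.

\textup{(ii)} If $D_k(0)>0$ and $D_k(\nu)<0$ for some $\nu>0$, the planar class has exactly two crossings, and each starts a global branch.
\end{corollary}

\begin{proof}
Recall that $P_1>0$ for large $\nu$. In (i) the number of crossings is odd. Two of the sets $\Lambda$ are equal or disjoint, so the branches through the crossings cannot all be compact.

In (ii) the number of crossings is even and positive. It is less than four, because the roots of the quartic $D_k$ add up to zero. The two indices are $-1$ and $1$, and a compact branch that meets one crossing meets both.
\end{proof}

\begin{remark}\label{masses}
If $\mu=-n$, keep $x_0\in X$, with $Tx_0=x_0$, as a second unknown and \eqref{center} as a second equation. The only constant value of $x_0$ is $0$, and the linearization is block triangular. Each $P_l$ is at most multiplied by squares $(l\nu\pm\sqrt\omega)^2$ or $(l\nu)^2$. No sign changes, and the proofs above apply as they stand.

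If $\mu=0$, the central body is a test particle. One may also delete it, by taking $w=x_n$, dropping the last sum in \eqref{eq}, and putting $\delta_m=0$. Only the spatial branch $k=n$ is lost.
\end{remark}

\section{Spectral analysis}

\subsection{Spatial spectrum}

Here $P_1=\nu^2-c_k$, whose only crossing is $\sqrt{c_k}$. Corollary \ref{cor}(i) proves Theorem \ref{main}(a).

\subsection{Planar spectrum}

Here $P_1=D_k$, and we take $\alpha=2$. Expanding \eqref{D} gives
\begin{gather}
D_k(\nu)-D_k(-\nu)=2\sqrt\omega\,(c_{k-1}-c_{k+1})\,\nu,\label{odd}\\
Q_\lambda(\omega):=D_k(\lambda\sqrt\omega)=\lambda^2(\lambda^2-1)\omega^2+b(\lambda)\omega+c,\label{Q}
\end{gather}
where $b$ is a polynomial of degree at most two and $c$ is a constant, both independent of $\mu$.

If $n\geq3$ and $k<n$, one of $\delta_{k\pm1}$ is zero. So at $\omega=s_k$ we have $\Gamma_k=0$, while $c_{k\pm1}>0$ because $s_k\geq s_1$ (Lemma \ref{sums}). Therefore
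\begin{equation}\label{pos}
Q_\lambda(s_k)>0\quad\text{for every real }\lambda .
\end{equation}
For $0<\lambda<1$ the quadratic $Q_\lambda$ is concave. It has exactly one root $\omega_+(\lambda)>s_k$, and it is negative beyond that root. Define
\[
m_+=\inf_{0<\lambda<1}\omega_+(\lambda)-s_1\geq s_k-s_1 .
\]
Then \emph{for every $\mu>m_+$, the polynomial $D_k$ is negative at some $\nu>0$.}

\subsubsection{Block $k=n$, and the case $n=2$}

Formula \eqref{D} gives $D_n=\nu^2(\nu^2-\omega)$. For $n=2$ we have $s_1=1/4$ and
\begin{equation}\label{two}
D_1=\nu^4+(\tfrac32-\mu)\nu^2-\tfrac7{16}(12\mu+17).
\end{equation}
Both polynomials are negative for small $\nu>0$, and Corollary \ref{cor}(i) proves Theorem \ref{main}(b).

\subsubsection{Blocks $k\in\{2,\dots,n-2\}$}

By Lemma \ref{sums}, the numbers $s_{k\pm1}-s_1$ are non-negative and their sum is at most $2s_k$. Hence
\[
4Q_\lambda(0)=(s_{k+1}-s_1)(s_{k-1}-s_1)-9s_k^2<0 .
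\]
By \eqref{pos}, $Q_\lambda$ has exactly one root $\omega_-(\lambda)$ in $(0,s_k)$, and it is negative between $0$ and this root. Define
\[
\mu_k=\omega_-(0)-s_1,\qquad m_0=\sup_{\lambda\in\mathbb R}\omega_-(\lambda)-s_1\leq m_+ .
\]
Since $Q_0$ is affine, $D_k(0)$ has the sign of $\mu-\mu_k$. Corollary \ref{cor} settles the cases $\mu<\mu_k$ and $\mu>m_+$.

If $\mu_k<\mu<m_0$, then $D_k(\nu)<0$ for some real $\nu\neq0$. For $k\leq n/2$ we have $c_{k-1}\leq c_{k+1}$, so $D_k(|\nu|)<0$ by \eqref{odd}, and Corollary \ref{cor}(ii) applies. This proves Theorem \ref{main}(c).

\subsubsection{Blocks $k\in\{1,n-1\}$}

For $n\geq3$, the numbers $c_{k\pm1}$ are $\mu+s_2$ and $\mu+n$ in some order, and $\Gamma_k=\mu(\mu+n)$. Thus
\[
4D_k(0)=(2s_1+s_2)(2s_1+n)+3\mu(4s_1+s_2-2n).
\]
By Lemma \ref{sums}(iii), this is positive for all $\mu\geq0$ if $n\geq7$. If $n\leq6$, it decreases through zero at a value $\mu_k>0$. Corollary \ref{cor} now proves Theorem \ref{main}(d).

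\section{Comments}

\subsection{Resonances}

Call a crossing $\nu_0$ \emph{non-resonant} if $P_l(\nu_0)\neq0$ for all $l\geq2$. Then $I-K'(e,\nu_0)$ is invertible on the complement of the first mode. A nearby solution in this complement satisfies $\|w-e\|=o(\|w-e\|)$, so it is constant.

Hence the non-constant solutions near $(e,\nu_0)$ have a non-zero first mode. Their least period is $2\pi$, and in the spatial class $z\not\equiv0$. Such a motion determines $\nu$, $k$ and the class, so different non-resonant crossings give different motions near the ring. Theorem \ref{main}(e) therefore follows from the next proposition.

\begin{proposition}
Let $\alpha=2$ and $\mu\geq0$.

\textup{(i)} The spatial crossing is non-resonant, unless $k=n$ and $\mu+s_1=l^2(\mu+n)$ for an even $l$. This excludes finitely many $\mu$.

\textup{(ii)} The planar crossing for $k=n$ is non-resonant. For $k<n$, a compact set of masses on which $D_k(0)\neq0$ contains only finitely many masses with a resonant planar crossing.
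\end{proposition}

\begin{proof}
For $k=n$, both claims follow from $c_{ln}=c_n$ and $D_{ln}=\nu^2(\nu^2-\omega)$. Let $k<n$.

(i) Let $l\geq2$ and $m=lk$. We have $s_m<l^2s_k$, because $|\sin lx|<l|\sin x|$ when $\sin x\neq0$. Also $9s_k\geq9s_1\geq9(n-1)/4>n$. For odd $l$ these inequalities give $l^2c_k>c_m$, as required.

For even $l$, put $\nu^2=l^2c_k\geq4\omega$. We claim that
\[
0\leq\Gamma_m\leq c_{m+1}c_{m-1},\qquad\Gamma_m<(\nu^2-\omega)^2 .
\]
If $m\equiv\pm1\pmod n$, then $n$ is odd and $\Gamma_m=\mu(\mu+n)$. This is at most $(\mu+s_2)(\mu+n)$ and less than $9\omega^2$.

Otherwise $\Gamma_m=(\omega-s_m)^2$, and the second inequality follows from $\nu^2>\max(s_m,2\omega)$. For the first, the identity $\sin^2mx-\sin^2x=\sin(m+1)x\,\sin(m-1)x$ and the Cauchy--Schwarz inequality give
\[
|\omega-s_m|\leq\mu+\sqrt{s_{m+1}s_{m-1}}\leq\sqrt{c_{m+1}c_{m-1}} .
\]
This proves the claim. Applying Cauchy--Schwarz to the product in \eqref{D}, we get
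\[
D_m(\nu)\geq\big(\nu^2-\omega+\tfrac12\sqrt{\Gamma_m}\big)^2-\tfrac94\Gamma_m>0 .
\]

(ii) On such a compact set the crossings are bounded away from zero, so only finitely many $l$ can resonate. Fix $l\geq2$, and put $y=\nu^2$, $\lambda=\nu/\sqrt\omega$. By \eqref{Q}, the equations $D_k(\nu)=D_{lk}(l\nu)=0$ take the form
\[
(\lambda^2-1)y^2+b(\lambda)y+c\lambda^2=0,\qquad l^2(l^2\lambda^2-1)y^2+\tilde b(\lambda)y+\tilde c\lambda^2=0 .
\]
If infinitely many masses were resonant, infinitely many of these points $(\lambda,y)$ would lie on a common irreducible component of the two complex curves. On it $y$ is bounded, since the leading coefficients have no common zero and $\deg b\leq2$. By Liouville's theorem, the component is a line $y=\nu_0^2>0$. Then $D_k(\nu_0)=0$ for every $\mu$, which contradicts \eqref{pos} or \eqref{two}.
\end{proof}

\subsection{The thresholds}

For $n\geq3$, the function $D_k(\lambda\sqrt\omega)$ is the polynomial $d_k(\lambda)$ of \cite[Section 7.3]{GI}, and $\eta$ is the jump of the Morse index computed there. So $\mu_k$, $m_0$ and $m_+$ have the same meaning in both papers.

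The case $k=n-1$ is described in \cite{GI} through $D_{n-1}(\nu)=D_1(-\nu)$. Our $m_+$ for this $k$ is called $m_-$ there when $n\geq7$. When $n\leq6$ it is called $m_0$, and is defined as the least $\mu>0$ for which $D_1$ has a real zero. The two definitions agree. Indeed, $2s_2\leq4s_1+s_2<2n$, so $D_{n-1}(|\nu|)\leq D_{n-1}(\nu)$ and $D_{n-1}'(0)<0$ by \eqref{odd}. Also $D_{n-1}'>0$ for $\nu\geq\sqrt\omega$, by \eqref{D}. Hence $D_{n-1}$ attains its minimum in $(0,\sqrt\omega)$.

The interval $(\mu_k,m_0)$ in (c) is non-empty for $k<n/2$, and the interval $(m_+,\mu_k)$ in (d) is non-empty for $k=n-1$. In both cases the reason is that $D_k(0)=0>D_k'(0)$ at $\mu=\mu_k$.

Three crossings can occur. For $n=6$ and $\mu=21$ one finds $D_1\approx\nu^4-19.87\nu^2+11.57\nu-0.08$. So the count of one branch given in \cite{GI} for this range should be read as a lower bound.

\subsection{General relative equilibria}

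Nothing above depends on this subsection, which proves the two criteria of \cite[Section 6]{GI}. The ideas are classical: unfolding parameters and winding numbers \cite{Iz,AY}, Fuller's weights \cite{Fu}, and Euler numbers of orbifolds \cite{Sa}.

\begin{lemma}\label{stokes}
Let the torus $\mathbb T^2$ act with finite isotropy groups on an oriented manifold $Z$ with boundary, and linearly on $V$, where $\dim Z=\dim V+3$. Let $F:Z\to V$ be smooth and equivariant, with compact zero set, and let $0$ be a regular value of $F|_{\partial Z}$. Then $\sum\pm1/|H|=0$. The sum is over the orbits of zeros in $\partial Z$, $H$ is the isotropy group, and the sign is that of the Jacobian of $F$ on an oriented slice in $\partial Z$.
\end{lemma}

\begin{proof}
Write $V=\mathbb R^r\oplus\mathbb C^d$, with trivial action on $\mathbb R^r$ and weights $(p_i,q_i)$ on the $i$-th complex coordinate. Take invariant $1$-forms $A_1,A_2$ dual to the two generators, and a cut-off function $\varphi$ equal to $1$ near $0$. Let $\tau_0$ be the pull-back of a bump $r$-form of integral one at the origin of $\mathbb R^r$, and let
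\[
\tau_i=-\tfrac1{2\pi}\,d\big[\varphi(|F_i|)(d\arg F_i-p_iA_1-q_iA_2)\big],\qquad1\leq i\leq d .
\]
Each $\tau_i$ extends smoothly over $F_i=0$, as the pull-back of a bump form of integral one plus an exact form.

The forms $\tau_i$, $dA_1$, $dA_2$ are closed and annihilate the generators. A form of degree $\dim V+2$ which annihilates the generators is zero, so $\Omega=A_1\wedge A_2\wedge\tau_0\wedge\dots\wedge\tau_d$ is closed. Replace $Z$ by a relatively compact invariant neighborhood of the zeros, and take the supports small. Then $\Omega$ has compact support, and $\int_{\partial Z}\Omega=0$ by Stokes' theorem.

Near an orbit of zeros, $\partial Z$ is covered $|H|$ times by the product of the torus and a slice. The exact terms integrate to zero over the slice, so the orbit contributes $\pm4\pi^2/|H|$.
\end{proof}

Take any bodies with non-zero masses, and all collision-free $H^1$ loops $x=(x_j)$ in one of the two classes. For the ring, one may impose \eqref{sym} as well. Now let $f$ have components $-m_j\big(L^2x_j+\sum_{i\neq j}m_iG(x_j-x_i)\big)$, with values in $H^{-1}$. It is the gradient of a functional invariant under the torus of time translations and rotations. Hence it is equivariant, and orthogonal to $\dot x$ and $Jx$.

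At an equilibrium $a$, the derivative $f'$ acts on the constants by a symmetric matrix $M_0$. On the $l$-th mode, a complex space where $\partial_t=il$, it acts by a Hermitian matrix $M_l(\nu)$, with Morse index $n_l(\nu)$. Call $a$ \emph{non-degenerate} if $\ker M_0=\mathbb RJa$. In that case let $\sigma(a)$ be the sign of the product of the other eigenvalues, and put
\[
\eta_l(a,\nu)=\sigma(a)\big(n_l(\nu-0)-n_l(\nu+0)\big).
\]
Let $S$ consist of the non-constant solutions and the points $(a,\nu)$ where some $M_l(\nu)$, $l\geq1$, is singular. It is closed, by the implicit function theorem on the modes $l\geq1$. As before, its non-compact components are non-admissible.

\begin{theorem}
Let $C$ be a compact component of $S$ whose equilibria are non-degenerate. For each $l\geq1$, the sum $E_l$ of the numbers $\eta_l(a,\nu_0)$, over the finitely many circles of constant solutions in $C$, is zero.
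\end{theorem}

\begin{proof}
At a non-constant point of $C$, the vectors $\dot x$ and $Jx$ are independent. Indeed, $Jx=0$ forces a collision in both classes. If $\dot x=cJx$, then $(rx,\nu')$ is a solution whenever $\sqrt\omega+c\nu'=r^{-\alpha_+}(\sqrt\omega+c\nu)$, and this curve leaves every compact set. The two vectors are also independent at non-constant loops near an equilibrium, because only the first has mean zero.

So $C$ has a small invariant neighborhood $U$ with the following properties: independence holds at all non-constant loops of $\overline U$, the boundary $\partial U$ misses $S$, and all constant points of $S\cap U$ lie in $C$. Put
\[
F=f(x,\nu)+\xi_1\dot x+\xi_2Jx .
\]
By orthogonality, the non-constant zeros of $F$ over $\overline U$ have $\xi_1=\xi_2=0$. The same holds for every Fourier truncation of $F$.

Let $\tilde x$ be $x$ minus its mean. Near a constant point $(a,\nu_0)$ of $C$ we can write, after a rotation, $x=a+y+\tilde x$ with $y$ constant and orthogonal to $Ja$. Fix a small $\rho$, and consider the box
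\[
B:\qquad\|\tilde x\|=\varepsilon,\quad|y|+|\xi_2|\leq\varepsilon,\quad|\nu-\nu_0|+|\xi_1|\leq\rho .
\]
On $B$, the map $F$ differs by $O(\varepsilon^2)$ from
\begin{equation}\label{model}
\Big(M_0y+\xi_2Ja,\ \big((M_l(\nu)+il\xi_1)x_l\big)_{l\geq1}\Big),
\end{equation}
whose norm on $\partial B$ is at least a constant times $\varepsilon$. For small $\varepsilon$, all zeros over $\overline U$ with $\|\tilde x\|=\varepsilon$ are interior to the rotated boxes. Indeed, they tend to constant points of $C$ as $\varepsilon\to0$, and the mean of the equation gives $y=O(\varepsilon^2)$.

Fix such an $\varepsilon$, and truncate to the modes $l\leq p$. As $p\to\infty$, zeros of the truncations accumulate at true solutions. So for large $p$ the truncated $F$ has a compact zero set in
\[
Z=\{(x,\nu)\in U:\ x_l=0\text{ for }l>p,\ \|\tilde x\|\geq\varepsilon\}\times\mathbb R^2,
\]
and its zeros on $\partial Z$ are interior to the rotated boxes.

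In each box, deform $F$ linearly to \eqref{model}. Since $SL_d(\mathbb C)$ is simply connected, we can then deform each $M_l+il\xi_1$ to $\operatorname{diag}(g_l,1,\dots,1)$, keeping it invertible where $|\nu-\nu_0|+|\xi_1|=\rho$. Here $g_l(\nu,\xi_1)$ is a small perturbation of the determinant, chosen with regular zeros that are distinct for distinct $l$. The determinant is the product of the factors $\kappa+il\xi_1$, over the real eigenvalues $\kappa$ of $M_l(\nu)$. So the signed number of zeros of $g_l$ is $n_l(\nu_0-0)-n_l(\nu_0+0)$.

These deformations are equivariant and have no zeros on $\partial B$. Extend them by rotations, and cut them off near $\partial B$ and in a collar of $\partial Z$. We obtain a map with compact zero set whose zeros on $\partial Z$ are those of the diagonal models.

Each zero of $g_l$ gives one regular orbit, on the first axis of the $l$-th mode, with isotropy of order $l$. To find its sign, border the Jacobian of $F$ by the three conditions that fix the modulus and argument of this coordinate and $\langle x,Ja\rangle$. The result splits into orientation-preserving blocks, the Jacobian of $g_l$, and the matrix $M_0$ bordered by $Ja$, whose determinant has sign $-\sigma(a)$. Up to a factor common to all orbits, the sign is thus $\sigma(a)$ times the sign of the zero of $g_l$.

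Lemma \ref{stokes} gives $\sum_lE_l/l=0$. The same argument for $2\pi/m$-periodic loops gives $\sum_{m\mid l}E_l/l=0$ for every $m$. Descending induction finishes the proof.
\end{proof}

In particular, at a non-degenerate equilibrium, $\eta_1(a,\nu_0)\neq0$ gives a global bifurcation in the sense of \cite[Section 6]{GI}.

\section{Appendix}

Let $\alpha=2$ and $\theta_j=j\pi/n$. Note that $s_{-k}=s_k=s_{n+k}$.

\begin{lemma}\label{sums}
\textup{(i)} $s_k<s_{k+1}$ for $0<2k+1<n$. Hence $s_k\geq s_1$ for $0<k<n$, and $s_{k-1}\leq s_{k+1}$ for $1\leq k\leq n/2$, strictly if $k<n/2$.

\textup{(ii)} $s_{k+1}+s_{k-1}-2s_1\leq2s_k$.

\textup{(iii)} $4s_1+s_2-2n$ is negative for $n\leq6$ and positive for $n\geq7$.
\end{lemma}

\begin{proof}
(i) Let $g_k=s_{k+1}-s_k=\frac14\sum_j\sin((2k+1)\theta_j)/\sin^2\theta_j$. As in \cite{GI}, we take two more differences:
\[
2g_k-g_{k-1}-g_{k+1}=\sum_{j=1}^{n-1}\sin((2k+1)\theta_j)=\cot\frac{(2k+1)\pi}{2n}>0
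\]
for $0<2k+1<n$. Suppose that the least $g_k$ in this range is not positive. A neighbor $g_{k\pm1}$ outside the range equals $-g_k$ or $0$, by symmetry. So both neighbors are at least $g_k$, which contradicts the inequality.

(ii) Use $\sin^2(k+1)\theta+\sin^2(k-1)\theta-2\sin^2\theta=2\sin^2k\theta\,\cos2\theta$.

(iii) We have $4s_1+s_2=\sum_{j=1}^{n-1}h(j/n)$, where $h(x)=2/\sin\pi x-\sin\pi x$ is convex on $(0,1)$. The average of these $n-1$ values is non-decreasing in $n$ \cite{BJ}, as one sees by summing
\[
h\Big(\frac jn\Big)\leq\frac{n-j}n\,h\Big(\frac j{n+1}\Big)+\frac jn\,h\Big(\frac{j+1}{n+1}\Big).
\]
Since $2n/(n-1)$ decreases, only $n=6$ and $n=7$ need checking. For $n=6$ the sum is $8+5/\sqrt3<12$. For $n=7$ the three sines are less than $0.434$, $0.782$ and $0.975$, so the sum exceeds $2(4.17+1.77+1.07)>14$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J. C. Alexander, J. A. Yorke, Global bifurcations of periodic orbits, \emph{Amer. J. Math.} 100 (1978), 263--292.

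\bibitem{BJ} G. Bennett, G. Jameson, Monotonic averages of convex functions, \emph{J. Math. Anal. Appl.} 252 (2000), 410--430.

\bibitem{CGHLM} R. Calleja, C. Garc\'{\i}a-Azpeitia, O. H\'enot, J.-P. Lessard, J. D. Mireles James, From the Lagrange triangle to the figure eight choreography: proof of Marchal's conjecture, arXiv:2406.17564.

\bibitem{CGLM} R. Calleja, C. Garc\'{\i}a-Azpeitia, J.-P. Lessard, J. D. Mireles James, Torus knot choreographies in the $n$-body problem, arXiv:1901.03738.

\bibitem{CF} A. Chenciner, J. F\'ejoz, Unchained polygons and the $N$-body problem, \emph{Regul. Chaotic Dyn.} 14 (2009), 64--115.

\bibitem{Fu} F. B. Fuller, An index of fixed point type for periodic orbits, \emph{Amer. J. Math.} 89 (1967), 133--148.

\bibitem{Ga} C. Garc\'{\i}a-Azpeitia, Global bifurcation of traveling waves in discrete nonlinear Schr\"odinger equations, arXiv:1508.00832.

\bibitem{GI11} C. Garc\'{\i}a-Azpeitia, J. Ize, Global bifurcation of polygonal relative equilibria for masses, vortices and dNLS oscillators, \emph{J. Differential Equations} 251 (2011); arXiv:1303.6322.

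\bibitem{GI} C. Garc\'{\i}a-Azpeitia, J. Ize, Global bifurcation of planar and spatial periodic solutions from the polygonal relative equilibria for the $n$-body problem, \emph{J. Differential Equations} 254 (2013); corrected version, arXiv:1303.6319.

\bibitem{Gh} Z. Ghanem, The Ize conjecture redux: a parity criterion for global equivariant bifurcation guarantees, arXiv:2606.05425.

\bibitem{Iz} J. Ize, Bifurcation theory for Fredholm operators, \emph{Mem. Amer. Math. Soc.} 174 (1976).

\bibitem{IV} J. Ize, A. Vignoli, \emph{Equivariant Degree Theory}, de Gruyter, Berlin, 2003.

\bibitem{MS} K. R. Meyer, D. S. Schmidt, Librations of central configurations and braided Saturn rings, \emph{Celestial Mech. Dynam. Astronom.} 55 (1993), 289--303.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} 7 (1971), 487--513.

\bibitem{Ro} G. E. Roberts, Linear stability in the $1+n$-gon relative equilibrium, in \emph{Hamiltonian Systems and Celestial Mechanics (P\'atzcuaro, 1998)}, World Scientific, 2000, 303--330.

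\bibitem{Sa} I. Satake, The Gauss--Bonnet theorem for $V$-manifolds, \emph{J. Math. Soc. Japan} 9 (1957), 464--492.

\bibitem{VK} R. J. Vanderbei, E. Kolemen, Linear stability of ring systems, \emph{Astron. J.} 133 (2007); arXiv:astro-ph/0606510.

\end{thebibliography}

\end{document}
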